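\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathbb{E}}

\title{Scheduling splittable jobs below the golden-ratio barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A splittable job may be divided arbitrarily among several machines, but each machine that receives a part of it must first spend a setup time. For minimizing the makespan of such jobs on unrelated machines, the best known approximation ratio has been $1+\varphi\approx 2.618$, where $\varphi$ is the golden ratio. It is due to Correa, Marchetti-Spaccamela, Matuschke, Stougie, Svensson, Verdugo and Verschae (2014). They showed that neither their assignment LP nor the machine configuration LP can give a better ratio, and proposed a job configuration LP as a possible way forward. We prove that this relaxation has integrality gap strictly below $1+\varphi$, and we give a $(1+\varphi-10^{-15})$-approximation algorithm that runs in expected polynomial time. The algorithm rounds a fractional solution supported on a forest so that each machine is likely to keep a small reserve of idle time. The rare jobs that remain unfinished are completed from these reserves. Knapsack-cover inequalities guarantee that enough reserves are within their reach, and partial resampling resolves the competition for them.
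\end{abstract}

\section{Introduction}\label{sec:intro}

Makespan minimization on unrelated machines is one of the basic problems of scheduling theory, and its two extreme versions are classical. If each job must be placed on a single machine, the rounding theorem of Lenstra, Shmoys and Tardos~\cite{LST90} gives a $2$-approximation. If jobs can be divided among the machines at no cost, the problem is a linear program. Many applications lie in between. A production order can be shared by several lines, and a computation by several servers, but every line has to be retooled and every server has to load the data.

\smallskip\noindent{\bf Splittable Jobs with Setup Times.}
We are given a set $\J$ of jobs, a set $\M$ of machines, and, for each $i\in\M$ and $j\in\J$, a \emph{setup time} $s_{ij}$ and a \emph{processing time} $p_{ij}$, both non-negative rationals. A schedule consists of fractions $x_{ij}\ge 0$ with $\sum_i x_{ij}=1$ for every job $j$. Parts of a job may run simultaneously, so the goal is to minimize the makespan
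\[
\max_{i\in\M}\ \sum_{j:\,x_{ij}>0}\bigl(s_{ij}+p_{ij}x_{ij}\bigr).
\]
The problem is denoted by $R\,|\,\mathrm{split},\mathrm{setup}\,|\,C_{\max}$. The case $p\equiv 0$ is the classical problem $R\,||\,C_{\max}$.

\smallskip\noindent{\bf The Golden-Ratio Barrier.}
Correa et al.~\cite{CMM15} approximate this problem within $1+\varphi+\varepsilon$ for any $\varepsilon>0$, where $\varphi=(1+\sqrt5)/2$. The constant arises as follows. In the support of an extreme point of their LP, every job has at most one parent machine and a private set of child machines. Fix $\beta>1$ and allow a makespan of $1+\beta$ times the target. A job with a share of at least $1/\beta$ on its parent is moved there entirely. Any other job has a share of more than $1-1/\beta$ on its children, and this share can be stretched by a factor of $1+\beta$. All jobs are completed if $(1+\beta)(1-1/\beta)\ge1$, that is, if $\beta\ge\varphi$.

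They also prove that $1+\varphi$ is the exact integrality gap of their LP, and even of the machine configuration LP. To get past it, they introduce the \emph{job configuration LP}. For a target makespan $C$, a \emph{configuration} of job $j$ is a way of splitting $j$ in which every part, including its setup, takes time at most $C$. The LP asks for a probability distribution over the configurations of each job such that every machine has expected load at most $C$. They show how to solve this LP to any accuracy. Two questions have remained open: \emph{is its integrality gap smaller than $1+\varphi$, and does any efficient algorithm achieve a ratio smaller than $1+\varphi$?}

\subsection{Related Work}

Unless $P=NP$, the problem has no approximation ratio below $\frac{e}{e-1}$, while its restricted assignment case can be approximated within $2$~\cite{CMM15}. On identical machines it has an efficient approximation scheme~\cite{JKMR18}. Correa, Verdugo and Verschae~\cite{CVV16} study splittable jobs under the objective of weighted completion time. Jansen, Maack and M\"acker~\cite{JMM18} consider indivisible jobs that share setups within classes. They show that this variant is logarithmically hard on unrelated machines, and adapt the rounding of~\cite{CMM15} to two special cases.

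Similar roundings apply to malleable jobs, whose parts must run in unison. Fotakis, Matuschke and Papadigenopoulos~\cite{FMP19} obtain a ratio of about $3.146$ for unrelated speeds, and Chen~\cite{Chen26} recently showed that this is the integrality gap of their LP. To the best of our knowledge, the bound $1+\varphi$ for splittable jobs has not been improved since~\cite{CMM15}, either algorithmically or as an integrality gap.

\subsection{Contribution and Techniques}

We answer both questions in the affirmative.

\begin{restatable}{theorem}{restateGap}\label{thm:gap}
The integrality gap of the job configuration LP for splittable jobs on unrelated machines is at most $1+\varphi-10^{-15}$.
\end{restatable}

\begin{restatable}{theorem}{restateAlg}\label{thm:alg}
There is a randomized algorithm for $R\,|\,\mathrm{split},\mathrm{setup}\,|\,C_{\max}$ that runs in expected polynomial time and always returns a schedule of makespan at most $1+\varphi-10^{-15}$ times the optimum.
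\end{restatable}

The improvement is numerically tiny, and we have chosen the constants to keep the proof short. The point is that it is an absolute constant, which the relaxations rounded so far provably cannot deliver.

We take $\beta$ slightly below $\varphi$. A job whose parent share is just below $1/\beta$ then almost fits on its parent and almost fits on its children, but fits on neither. We \emph{park} such jobs on their parents. This is harmless unless the machine must also run a long part of its own parent job, for which the LP has paid very little. We let this happen at random, with probability proportional to the payment. When it happens, the machine may expel a parked job, which may in turn move to one of its children, and so on. The resulting rounding is a collection of independent random paths in the forest. Each machine keeps a fixed reserve of idle time with probability close to one, and each job is finished with probability close to one.

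An unfinished job misses only a tiny fraction, which it collects from the reserves of other machines. Its children may not suffice for this, so it also turns to the machines that it used in the \emph{original} LP solution, before we passed to a forest. Here the stronger relaxation is essential: it lets us assume that this solution is spread over substantially more machine capacity than the job needs. Finally, we resample paths until all unfinished jobs can be served at once.

Several ingredients are borrowed. The load coefficients and the parent/children rounding are those of~\cite{CMM15}, which builds on~\cite{LST90}. Filtering the children of a job by the room that the LP leaves on them is a technique from~\cite{FMP19}. Knapsack-cover inequalities, and their use inside the ellipsoid method, are due to Carr, Fleischer, Leung and Phillips~\cite{CFLP00}. Our grouping step is a variant of the one of Shmoys and Tardos~\cite{ST93}. Cutting a forest into clusters that each pass one demand to a shared pool, and then applying the local lemma, goes back to work on the Santa Claus problem~\cite{BS06,F08}. The resampling step uses the partial resampling method of Harris and Srinivasan~\cite{HS19} and the witness trees of Moser and Tardos~\cite{MT10}.

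\section{The rounding framework}\label{sec:framework}

We design a relaxed decision procedure in the sense of~\cite{HS87}. Given a target $C>0$, it either certifies that the job configuration LP is infeasible for $C$, or finds a schedule of makespan at most $\rho C$. The following constants are used throughout:
\begin{gather*}
K=10^{8},\qquad \sigma=10^{-12},\qquad \eta=\sigma/5,\qquad \beta=1.618033988749893,\\
\rho=1+\beta+\frac{6}{K^2},\qquad \mu=\frac{1+\beta-\sigma}{1-\eta}.
\end{gather*}
The number $\sigma$ is the size of the reserve. We have $1.8\cdot10^{-15}<\varphi-\beta<1.9\cdot10^{-15}$, and hence
\begin{equation}\label{eq:rho}
\rho<1+\varphi-1.2\cdot10^{-15}.
\end{equation}
Furthermore, $0.3819<1-1/\beta<0.382$ and $2.6<\mu<2.62$, so that
\begin{equation}\label{eq:mu}
\mu=1+\beta-\sigma+\mu\eta,\qquad\text{where}\quad 0.52\,\sigma<\mu\eta<0.524\,\sigma.
\end{equation}
Since $1-(1+\beta)(1-1/\beta)=(\varphi-\beta)(\beta+\varphi-1)/\beta<0.003\,\sigma$, it follows that
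\begin{equation}\label{eq:deficit}
1-\mu(1-1/\beta)<0.003\,\sigma+0.48\,\sigma\cdot0.382<0.187\,\sigma.
\end{equation}

\subsection{A relaxation with knapsack-cover inequalities}

We scale time so that $C=1$, and discard every job that has $s_{ij}=p_{ij}=0$ on some machine. It is convenient to allocate time instead of fractions. Let
\[
g_{ij}(t)=\max\{x\in[0,1]\mid x=0\text{ or }s_{ij}+p_{ij}x\le t\}
\]
be the fraction of job $j$ that machine $i$ can process in time $t$. Times $(t_{ij})_{i\in\M}$ \emph{complete} $j$ if $\sum_i g_{ij}(t_{ij})\ge1$. An allocation that completes all jobs yields a schedule in which machine $i$ has load at most $\sum_j t_{ij}$.

Put $a_{ij}=g_{ij}(1)$. Pairs with $a_{ij}=0$ occur in no configuration, and we omit them from all sums. For the other pairs and for $R\in(0,1]$, define
\[
c_{ij}(R)=\begin{cases} s_{ij}+Rp_{ij}&\text{if } s_{ij}+Rp_{ij}\le1,\\ Rp_{ij}/(1-s_{ij})&\text{otherwise,}\end{cases}
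\qquad\text{and}\qquad c_{ij}=c_{ij}(1).
\]
These numbers are positive. In the second case $s_{ij}<1$ and $c_{ij}(R)>1$.

\begin{fact}\label{fact:basic}
For every pair $(i,j)$, with the indices omitted, the following hold.
\begin{enumerate}
\item[(a)] If $x\in(0,1]$ and $s+px\le1$, then $cx\le s+px$.
\item[(b)] $s+p\le c$, and $g(\min\{c,1\})=a=\min\{1,1/c\}$.
\item[(c)] If $c>1$ and $t\ge1$, then $g(t)\ge\min\{1,(t+(t-1)s)/c\}$.
\end{enumerate}
\end{fact}
\begin{proof}
If $c=s+p\le1$, then (a) and (b) are immediate. Let $c>1$, so that $p=(1-s)c$. In (a), the assumption gives $cx\le1$, and thus $cx=scx+px\le s+px$. For (b), note that $c=sc+p\ge s+p$ and $g(1)=(1-s)/p=1/c$. For (c), we have $c\,(t-s)/p=1+\frac{t-1}{1-s}\ge1+(t-1)(1+s)=t+(t-1)s$.
\end{proof}

For $A\subseteq\M$, let $R_j(A)=1-\sum_{i\in A}a_{ij}$ be what remains of job $j$ after one unit of time on each machine of $A$. Our relaxation has a variable $y_{ij}\ge0$ for the time that $i$ spends on $j$:
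\begin{align}
\text{[LP]:}\qquad \sum_{j\in\J}y_{ij}&\le1&&\forall i\in\M,\label{lp:load}\\
\sum_{i\notin A}\frac{y_{ij}}{c_{ij}(R_j(A))}&\ge1&&\forall j\in\J,\ A\subseteq\M\text{ with }R_j(A)>0.\label{lp:cover}
\end{align}

\begin{proposition}\label{prop:valid}
If the job configuration LP is feasible, then so is [LP]. In particular, [LP] is feasible if there is a schedule of makespan at most $1$.
\end{proposition}
\begin{proof}
Let $y_{ij}$ be the expected time of $j$ on $i$. Then \eqref{lp:load} holds, and by linearity it suffices to check \eqref{lp:cover} for a single configuration, with fractions $x_i$ and times $t_i\le1$. Let $R=R_j(A)>0$. As $x_i\le a_{ij}$ for all $i$, we have $\sum_{i\notin A}x_i\ge R$. Choose numbers $z_i\ge0$, for $i\notin A$, with $Rz_i\le x_i$ and $\sum_{i\notin A}z_i=1$. If $z_i>0$, then $s_{ij}+Rp_{ij}z_i\le t_i\le1$. Fact~\ref{fact:basic}(a), applied with processing time $Rp_{ij}$, gives $z_i\le t_i/c_{ij}(R)$. Summing over $i\notin A$ proves the claim.
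\end{proof}

For a vector $y$, let $A_j=\{i\mid y_{ij}\ge1/\beta\}$. We need \eqref{lp:cover} only for these sets. Following~\cite{CFLP00}, we run the ellipsoid method on [LP], and at each point $y$ we test non-negativity, \eqref{lp:load}, and the inequality \eqref{lp:cover} for $A_j$ for each job with $R_j(A_j)>0$. A failed test supplies a separating inequality of polynomial size. Hence, in polynomial time~\cite{GLS88}, we either learn that [LP] is infeasible or obtain a point $y$ that passes all tests.

Given such a point, we allocate one unit of time to $j$ on each machine of $A_j$. This uses time at most $\beta b_i$ on machine $i$, where $b_i=\sum_{j:\,i\in A_j}y_{ij}$. Jobs with $R_j(A_j)\le0$ are complete and are removed. For every other job, we omit the pairs $(i,j)$ with $i\in A_j$ and multiply its processing times by $R_j(A_j)$.

\emph{From now on, $\J$, $p$, $g$, $a$ and $c$ refer to this residual instance.} By \eqref{lp:cover}, we can scale down the numbers $y_{ij}/c_{ij}$ to obtain $x^0\ge0$ with
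\begin{equation}\label{eq:spread}
\sum_i x^0_{ij}=1\quad\forall j,\qquad b_i+\sum_jc_{ij}x^0_{ij}\le1\quad\forall i,\qquad c_{ij}x^0_{ij}\le\frac1\beta\quad\forall i,j.
\end{equation}
The last condition is all that we take from the stronger relaxation. It remains to complete the residual jobs so that the \emph{load} $\beta b_i+\sum_jt_{ij}$ of each machine is at most $\rho$.

\subsection{The assignment forest}

Call a pair $(i,j)$ \emph{fluid} if $c_{ij}>1$ and $s_{ij}\le\sigma/2$. On such a pair, even a reserve of size $\sigma$ is useful. Let
\[
F_j=\sum_{i:\,(i,j)\text{ fluid}}x^0_{ij}\in[0,1],\qquad w_{ij}=\begin{cases}1-\eta&\text{if $(i,j)$ is fluid,}\\1&\text{otherwise.}\end{cases}
\]
When passing to a forest, we preserve the $w$-weighted share of each job. A job with small $F_j$ can make little use of reserves, and the weights compensate it if its share is moved to fluid pairs.

\begin{proposition}\label{prop:forest}
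One can compute in polynomial time a vector $x\ge0$ whose support is a forest on $\M\cup\J$ and which satisfies
\begin{equation}\label{eq:forest}
\sum_iw_{ij}x_{ij}=1-\eta F_j\quad\forall j,\qquad\qquad b_i+\sum_jc_{ij}x_{ij}\le1\quad\forall i.
\end{equation}
\end{proposition}
\begin{proof}
The polytope of non-negative solutions of \eqref{eq:forest} contains $x^0$. Let $x$ be a vertex that minimizes $\sum_{i,j}c_{ij}x_{ij}$. Suppose that its support has a cycle with $k$ jobs, $k$ machines and $2k$ edges. Then some non-zero vector $d$ on these edges preserves the left-hand sides of all $k$ jobs and of $k-1$ of the machines. If $d$ also preserves that of the last machine, then $x$ is not a vertex. Otherwise, a small step along $d$ or $-d$ is feasible and lowers the objective. Both cases are impossible.
\end{proof}

We root each tree at a machine, and regard isolated machines as roots. Every job $j$ then has a parent machine, and we write $\xi_j$ for the value of $x$ on the edge to it. For a machine $i$ with parent job $j$, put
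\[
L_i=c_{ij}x_{ij}\in(0,1],\qquad \ell_i=x_{ij}/a_{ij}\ge x_{ij}.
\]
For a root, put $L_i=0$. By \eqref{eq:forest}, every machine $i$ satisfies
\begin{equation}\label{eq:budget}
\beta b_i+\sum_{j\text{ child of }i}\beta c_{ij}\xi_j\le\beta(1-L_i).
\end{equation}
Moreover, if $i$ has parent $j$, then
\begin{equation}\label{eq:room}
\min\{c_{ij},1\}+\beta(1-L_i)\le1+\beta-\min\{1,\beta\ell_i\}.
\end{equation}
Indeed, if $c_{ij}\ge1$, then $L_i=\ell_i$. If $c_{ij}<1$, then $L_i=c_{ij}\ell_i$, and $1-c_{ij}+\beta L_i$ is a convex combination of $1$ and $\beta\ell_i$.

\medskip\noindent\textsc{Algorithm}: Given the target makespan:
\begin{enumerate}
\item Compute $x^0$ and the rooted forest $x$, or report that [LP] is infeasible.
\item Make the initial allocation of Section~\ref{sec:initial}.
\item Sample the independent random paths of Section~\ref{sec:paths}, which modify this allocation.
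\item Resample paths until the reserves suffice for all unfinished jobs, and hand out the reserves (Section~\ref{sec:reserve}).
\end{enumerate}

\subsection{Two selection tools}

The first tool replaces a fractional choice of items by independent choices, with a guarantee that holds for every outcome.

\begin{proposition}\label{prop:groups}
Consider finitely many items $e$ with values $v_e\in[0,V]$ and weights $f_e\in(0,1]$. One can form disjoint groups of items, each of total weight at least $1$, such that any choice of one item per group has total value at least $\frac12\sum_ef_ev_e-V$.
\end{proposition}
\begin{proof}
Scan the items in order of non-increasing value, and close a group as soon as its weight reaches $1$. This gives groups $G_1,\dots,G_k$, with $k\ge0$, and a possibly empty leftover set $G_{k+1}$. All these sets have weight less than $2$. Thus $G_1$ contributes at most $2V$ to $\sum_ef_ev_e$, and for $1\le t\le k$ the set $G_{t+1}$ contributes at most twice the value of the item chosen from $G_t$.
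\end{proof}

To \emph{draw} from a group means to choose one of its items with probability proportional to its weight. Item $e$ is then chosen with probability at most $f_e$.

The second tool distributes the reserves. A \emph{claim} is a vector $u\in\mathbb{R}_{\ge0}^{\M}$ with $\sum_iu(i)\le1$. There is no bound on the size of its support. The procedure below is a form of partial resampling~\cite{HS19}, and we include a direct analysis along the lines of~\cite{MT10}.

\begin{proposition}\label{prop:claims}
Consider $N$ independent random experiments, each with finitely many outcomes and each samplable in expected polynomial time. Suppose that the outcome of experiment $k$ specifies a claim $u_k$, and that
\[
\sum_{k=1}^N\Pr[u_k(i)>0]\le\frac1{120}\qquad\forall i\in\M.
\]
Then one can find, in expected polynomial time, an outcome for each experiment and pairwise disjoint sets $S_1,\dots,S_N\subseteq\M$ such that $\sum_{i\notin S_k}u_k(i)\le\frac1{10}$ for all $k$.
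\end{proposition}
\begin{proof}
Let $\kappa(u,u')=\sum_i\min\{u(i),u'(i)\}$. Sample all experiments. As long as some index $k$ satisfies $\sum_{l\ne k}\kappa(u_k,u_l)>\frac1{10}$, perform the following step: take the least such $k$, choose $l\ne k$ with probability proportional to $\kappa(u_k,u_l)$, and resample experiments $k$ and $l$. The \emph{label} of this step is the ordered pair $(k,l)$. Upon termination, put each machine $i$ into the set $S_k$ of one index $k$ that maximizes $u_k(i)$. Then $\sum_{i\notin S_k}u_k(i)\le\sum_{l\neq k}\kappa(u_k,u_l)\le\frac1{10}$. It remains to bound the expected number of steps.

For $k\ne l$, let $q(k,l)=10\,\E[\kappa(u_k,u_l)]$, where the expectation is over independent samples. This function is symmetric, and
\begin{equation}\label{eq:q}
\sum_{l\ne k}q(k,l)\le10\sum_i\E[u_k(i)]\sum_{l\ne k}\Pr[u_l(i)>0]\le\frac1{12}.
\end{equation}
Say that two labels \emph{meet} if they share an index. By \eqref{eq:q}, the labels that meet a given label have total $q$-value at most $\frac13$.

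The \emph{witness tree} of a step has that step as its root. We scan the earlier steps backwards, attach each one as a child of a deepest node whose label meets its own, and skip it if there is no such node. Only the labels are recorded. If the labels of two nodes meet, then the earlier step lies strictly deeper. In particular, siblings have distinct labels. Also, if the label of a node contains $k$, then the number of earlier resamplings of $k$ equals the number of deeper nodes whose labels contain $k$. It follows that different steps have different trees.

Suppose that an infinite sequence of samples is drawn in advance for each experiment, and fix a labelled tree $T$ that can occur. By the previous paragraph, $T$ determines, for each node $\nu$ with label $(k,l)$, which sample of $k$ and which sample of $l$ are discarded in the corresponding step. All these samples occupy distinct positions in the sequences. Let $\kappa_\nu$ be the value of $\kappa$ on the two samples of $\nu$.

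Condition on all the sequences. At most one step takes $k$ as its first index while $k$ holds the sample prescribed by $\nu$, since this sample is then discarded. Call it the \emph{trial} of $\nu$. The trial \emph{succeeds} if $l$ holds its prescribed sample and is chosen. Given the past, this has probability at most $\min\{1,10\kappa_\nu\}$. Assign to $\nu$ a factor that equals $\min\{1,10\kappa_\nu\}$ before its trial, and equals the indicator of success afterwards. Each step is the trial of at most one node, so the product of these factors is a non-negative supermartingale. If $T$ occurs, all trials succeed and the product reaches $1$. Thus $T$ occurs with conditional probability at most $\prod_\nu10\kappa_\nu$. Since the $\kappa_\nu$ are independent, the unconditional probability is at most the \emph{weight} of $T$, defined as the product of $q$ over its labels.

Finally, consider the trees in which siblings have distinct labels, each meeting the label of the parent. Let $Q_d(\lambda)$ be the total weight of those with root label $\lambda$ and depth at most $d$. Then $Q_0(\lambda)=q(\lambda)$, and if $Q_d\le3q$, then
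\[
Q_{d+1}(\lambda)\le q(\lambda)\prod_{\lambda'\text{ meets }\lambda}\bigl(1+3q(\lambda')\bigr)\le q(\lambda)\exp(1)\le3q(\lambda).
\]
Hence the expected number of steps is at most $3\sum_\lambda q(\lambda)\le N/4$.
\end{proof}

\section{The rounding scheme}\label{sec:rounding}

\subsection{The initial allocation}\label{sec:initial}

A non-root machine $i$ is \emph{heavy} if $\ell_i\ge2/K$, and \emph{light} otherwise. On every heavy machine $i$, we permanently give its parent job the time
\begin{equation}\label{eq:tau}
\tau_i=1+\beta-\sigma-\Bigl(\beta+\frac2K\Bigr)(1-L_i)=(1+\beta-\sigma)L_i+\Bigl(1-\sigma-\frac2K\Bigr)(1-L_i).
\end{equation}
Let $D_j$ be the set of heavy children of job $j$, and let $r_j=1-\sum_{i\in D_j}g_{ij}(\tau_i)$ be its \emph{remainder}.

\begin{proposition}\label{prop:heavy}
If $r_j>0$, then every $i\in D_j$ satisfies $c_{ij}>1$, $\tau_i\ge1$ and $g_{ij}(\tau_i)\ge\mu w_{ij}x_{ij}$.
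\end{proposition}
\begin{proof}
By \eqref{eq:room}, we have $\tau_i\ge\min\{c_{ij},1\}+\frac{2\beta}{K}-\sigma-\frac2K\ge\min\{c_{ij},1\}$. Since $r_j>0$ implies $g_{ij}(\tau_i)<1$, Fact~\ref{fact:basic}(b) shows that $c_{ij}>1$, and hence $\tau_i\ge1$. Fact~\ref{fact:basic}(c) now gives
\[
c_{ij}\,g_{ij}(\tau_i)\ge\tau_i+(\tau_i-1)s_{ij}.
\]
If $(i,j)$ is fluid, the right-hand side is at least $\tau_i\ge(1+\beta-\sigma)L_i=\mu w_{ij}L_i$. Otherwise $s_{ij}>\sigma/2$, and the right-hand side is at least $\tau_i+(\tau_i-1)\sigma/2$. By \eqref{eq:tau}, this expression is an affine function of $L_i$. At $L_i=0$ it is positive. At $L_i=1$ it is at least $1+\beta-\sigma+0.8\,\sigma$, which exceeds $\mu$ by \eqref{eq:mu}. So it is at least $\mu L_i=\mu w_{ij}L_i$. In both cases, dividing by $c_{ij}$ proves the claim.
\end{proof}

For a job $j$ with $r_j>0$, call a light child $i$ \emph{major} if $a_{ij}\ge r_j$, and \emph{minor} otherwise. Time $\min\{c_{ij},1\}$ on a single major child covers the remainder. Let $X_j$ and $Y_j$ be the sums of $x_{ij}$ over the major and the minor children, respectively, and put
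\[
\pi_j=1-\beta\xi_j,\qquad h_j=\max\{0,\pi_j-\beta X_j\},\qquad W_j=\beta X_j+h_j=\max\{\beta X_j,\pi_j\}.
\]
Here $\pi_j$ measures by how much $j$ fails to fit on its parent, and $h_j$ is the part of this deficit that the major children do not account for. Each job $j$, with parent $i$, receives the first of the following types that applies to it.
\begin{enumerate}
\item It is \emph{settled} if $r_j\le0$ or $\beta\xi_j\ge1$. It gets time $\beta c_{ij}\xi_j$ on $i$. By Fact~\ref{fact:basic}(b), it is complete.
\item It is \emph{scattered} if $Y_j\ge8r_j/K$. It gets no time on $i$.
\item It is \emph{displaced} if $W_j\ge1/K$. It gets no time on $i$.
\item Otherwise it is \emph{parked}. It provisionally gets time $t_j=\min\{c_{ij},1\}$ on $i$.
\end{enumerate}
Note that a parked job has $0<\pi_j\le W_j<1/K$.

\begin{proposition}\label{prop:types}
Let $j$ be displaced or parked.
\begin{enumerate}
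\item[(a)] If $j$ is parked, then $\xi_j>\frac12$ and the initial allocation completes $j$.
\item[(b)] If $h_j>0$, then
\[
h_j\le\frac\sigma2,\qquad r_j\le\sigma(0.19+0.53F_j),\qquad \sum_{i\in D_j}a_{ij}\ge0.38.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:forest}, together with $w\le1$ and $Y_j<8r_j/K$, we have
\begin{equation}\label{eq:mass}
\sum_{i\in D_j}w_{ij}x_{ij}\ge1-\eta F_j-\xi_j-X_j-\frac{8r_j}K=1-\frac1\beta+\frac{\pi_j-\beta X_j}\beta-\eta F_j-\frac{8r_j}K.
\end{equation}
Proposition~\ref{prop:heavy} gives $r_j\le1-\mu\sum_{i\in D_j}w_{ij}x_{ij}$. Substituting \eqref{eq:mass}, and using \eqref{eq:mu}, \eqref{eq:deficit} and $8\mu<21$, we obtain
\begin{equation}\label{eq:remainder}
\Bigl(1-\frac{21}K\Bigr)r_j\le\sigma(0.187+0.524F_j)+\frac\mu\beta(\beta X_j-\pi_j).
\end{equation}

(a) Let $i$ be the parent of $j$. From $\pi_j<1/K$ we get $\xi_j>(1-1/K)/\beta>\frac12$. As $c_{ij}\xi_j\le1$, this gives $c_{ij}<2$, so time $t_j$ processes a fraction $a_{ij}>\frac12$. On the other hand, $\beta X_j<1/K$ and \eqref{eq:remainder} imply $r_j<\frac12$.

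(b) The last term of \eqref{eq:remainder} equals $-\mu h_j/\beta$. Dropping it gives the bound on $r_j$. Since $r_j>0$ and $\mu/\beta>1.6$, we also get $h_j<0.711\,\sigma/1.6<\sigma/2$. Finally, each $i\in D_j$ has $a_{ij}=1/c_{ij}\ge x_{ij}$, and the right-hand side of \eqref{eq:mass} is at least $0.3819-\eta-8/K>0.38$.
\end{proof}

A job $j$ parked on $i$ has $(1-\pi_j)t_j=\beta\xi_jt_j\le\beta c_{ij}\xi_j$. So its time exceeds its term in \eqref{eq:budget} by at most $\pi_jt_j$. By Proposition~\ref{prop:types}(a), we have $t_j\le2c_{ij}\xi_j$. The total excess on machine $i$ is therefore at most
\begin{equation}\label{eq:excess}
\sum_{j\text{ parked on }i}\pi_jt_j\le\frac2K(1-L_i).
\end{equation}

\subsection{Independent random paths}\label{sec:paths}

Call a parked job \emph{large} if $t_j\ge3/K$, and \emph{small} otherwise. Let $P_i$ be the sum of $\pi_j$ over the large jobs parked on $i$. The following two procedures call each other and trace a path down the forest.

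\begin{description}
\item[\normalfont\textsc{Exit}$(j)$,] for a displaced or parked job $j$. If $j$ is parked, it gives up its time $t_j$. Exactly one of the following then happens. For each major child $i$, with probability $\beta x_{ij}/W_j$, we call \textsc{Enter}$(i)$. With the remaining probability $h_j/W_j$, the path ends and $j$ becomes \emph{unfinished}.
\item[\normalfont\textsc{Enter}$(i)$,] for a light machine $i$ with parent $j$. Job $j$ gets time $\min\{c_{ij},1\}$ on $i$. Exactly one of the following then happens. For each large job $j'$ parked on $i$, with probability $\pi_{j'}/\max\{P_i,\beta\ell_i\}$, we call \textsc{Exit}$(j')$. With the remaining probability, the path ends at $i$. If it ends at $i$ and $\beta\ell_i-P_i<\sigma$, then $i$ becomes \emph{blocked}.
\end{description}
A path can end at a machine $i$ only if $P_i<\beta\ell_i$. Paths are started by three kinds of \emph{sources}, each of which uses its own independent randomness.
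\begin{enumerate}
\item[(S1)] Every displaced job $j$ is a source. It calls \textsc{Exit}$(j)$.
\item[(S2)] For every machine, apply Proposition~\ref{prop:groups} to the small jobs parked on it, with values $t_j$, weights $K\pi_j$ and $V=3/K$. Every group is a source. It draws a job $j$ and calls \textsc{Exit}$(j)$.
\item[(S3)] For every scattered job $j$, apply Proposition~\ref{prop:groups} to its minor children, with values $a_{ij}$, weights $K\ell_i/2$ and $V=r_j$. Every group is a source. It draws a machine $i$ and calls \textsc{Enter}$(i)$.
\end{enumerate}
All these weights lie in $(0,1]$. Paths start only at displaced jobs, small jobs and minor children, and they continue only to large jobs and major children. Since every node has at most one parent, each node can be visited by at most one source, and at most once. There are at most $|\J|+|\M|$ sources.

The next two propositions hold for every combination of outcomes of the sources.

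\begin{proposition}\label{prop:complete}
Every job that is not declared unfinished is complete.
\end{proposition}
\begin{proof}
Settled jobs are complete, and so are parked jobs that do not exit, by Proposition~\ref{prop:types}(a). Every displaced job exits. A job $j$ that exits and is not declared unfinished processes a fraction $a_{ij}\ge r_j$ on a major child $i$. For a scattered job $j$, we have $\ell_ia_{ij}=x_{ij}$ for each child $i$. So, by Proposition~\ref{prop:groups}, the children drawn in (S3) process a fraction of at least $KY_j/4-r_j\ge r_j$.
\end{proof}

\begin{proposition}\label{prop:load}
Every machine has load at most $\rho$. Every machine that is not blocked has load at most $\rho-\sigma$.
\end{proposition}
\begin{proof}
For a machine $i$, let
\[
\Delta_i=\sum_{j\text{ parked on }i}\pi_jt_j-\sum_{\substack{j\text{ parked on }i\\ j\text{ exits}}}t_j.
\]
By \eqref{eq:budget}, the load of $i$ is at most $\beta(1-L_i)+\Delta_i$ plus the time given to its parent job. By \eqref{eq:excess}, we have $\Delta_i\le\frac2K(1-L_i)$. So a heavy machine has load at most $1+\beta-\sigma$, by \eqref{eq:tau}. A root, or a light machine that is not entered, has load at most $\beta+2/K<\rho-\sigma$.

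Now let $i$ be a light machine that is entered. Since $\beta\ell_i<1$, inequality \eqref{eq:room} bounds its load by $1+\beta-\beta\ell_i+\Delta_i$. If a large job exits from $i$, then $\Delta_i\le2/K-3/K<-\sigma$, and we are done.

Otherwise the path ends at $i$, so $P_i<\beta\ell_i$. The large jobs contribute at most $P_i$ to $\Delta_i$, because $t_j\le1$. Let $S$ be the sum of $\pi_jt_j$ over the small jobs parked on $i$. By Proposition~\ref{prop:groups}, those drawn in (S2) have total time at least $KS/2-3/K$. So the small jobs contribute at most
\[
S-\max\Bigl\{0,\frac K2\Bigl(S-\frac6{K^2}\Bigr)\Bigr\}\le\frac6{K^2}.
\]
The load of $i$ is therefore at most $\rho-(\beta\ell_i-P_i)$. This is less than $\rho$, and it is at most $\rho-\sigma$ unless $i$ is blocked.
\end{proof}

We next show that unfinished jobs and blocked machines are rare. The probabilities in the two procedures are chosen so that no factor is lost along a path, however long it is.

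\begin{proposition}\label{prop:rare}
Each job is unfinished with probability at most $K\sigma/2$, and each machine is blocked with probability at most $K\sigma$.
\end{proposition}
\begin{proof}
We show by induction from the roots that
\[
\Pr[\textsc{Exit}(j)\text{ is called}]\le KW_j\qquad\text{and}\qquad\Pr[\textsc{Enter}(i)\text{ is called}]\le K\beta\ell_i
\]
for every displaced or parked job $j$ and every light machine $i$. A displaced job has $KW_j\ge1$. A small job is drawn with probability at most $K\pi_j\le KW_j$. A large job exits only if its parent $i$ is light and entered, and so with probability at most $K\beta\ell_i\cdot\pi_j/(\beta\ell_i)\le KW_j$. A minor child is drawn with probability at most $K\ell_i/2$. A major child $i$ of a displaced or parked job $j$ is entered with probability at most $KW_j\cdot\beta x_{ij}/W_j\le K\beta\ell_i$. No other machine is ever entered.

Consequently, $j$ is unfinished with probability at most $Kh_j$, which is at most $K\sigma/2$ by Proposition~\ref{prop:types}(b). A machine $i$ can be blocked only if $0<\beta\ell_i-P_i<\sigma$. In that case the probability is at most $K\beta\ell_i\bigl(1-P_i/(\beta\ell_i)\bigr)<K\sigma$.
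\end{proof}

\subsection{Completing the unfinished jobs}\label{sec:reserve}

We now return to the solution $x^0$. For a job $j$ and a set $Z$ of machines, write $a_j(Z)=\sum_{i\in Z}a_{ij}$. The following proposition is the only place where the last condition of \eqref{eq:spread} is used.

\begin{proposition}\label{prop:sample}
For each job $j$, one can sample a set $Z_j$ of machines that form fluid pairs with $j$, such that $\Pr[i\in Z_j]\le50\,c_{ij}x^0_{ij}$ for all $i$, and every outcome satisfies $a_j(Z_j)\ge1.6\,(F_j-0.04)$.
\end{proposition}
\begin{proof}
Consider the machines $i$ for which $(i,j)$ is fluid and $x^0_{ij}>0$. They satisfy $a_{ij}=1/c_{ij}$. Write $F_j=F'+F''$, where $F'$ is the sum of $x^0_{ij}$ over those with $c_{ij}x^0_{ij}\ge1/50$. We always put these machines into $Z_j$. By \eqref{eq:spread}, each has $a_{ij}\ge\beta x^0_{ij}$, so together they contribute at least $1.6F'$.

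Apply Proposition~\ref{prop:groups} to the remaining machines, with values $a_{ij}$, weights $50\,c_{ij}x^0_{ij}$ and $V=1$, and draw one machine from each group into $Z_j$. These contribute at least $\max\{0,25F''-1\}\ge1.6\,(F''-0.04)$.
\end{proof}

When the path of a source ends with an unfinished job $j$, that source also samples $Z_j$, using fresh randomness. We then define
\[
v_j(i)=\begin{cases}\sigma a_{ij}&\text{if }i\in D_j,\\ \sigma a_{ij}/2&\text{if }i\in Z_j\setminus D_j,\\0&\text{otherwise,}\end{cases}
\qquad\qquad V_j=\sum_iv_j(i).
\]

\begin{proposition}\label{prop:finish}
Let $j$ be unfinished, and let $S\subseteq D_j\cup Z_j$ satisfy $\sum_{i\in S}v_j(i)\ge0.9\,V_j$. Then $V_j>0$, and additional time $\sigma$ on each machine of $S$ completes $j$.
\end{proposition}
\begin{proof}
Every $i\in D_j\cup Z_j$ has $c_{ij}>1$, and hence $0<p_{ij}\le c_{ij}=1/a_{ij}$. If $i\in D_j$, the setup is already paid, because $\tau_i\ge1$. If $i\in Z_j$, the setup takes time at most $\sigma/2$. In both cases, the additional time suffices to process a further fraction $v_j(i)$. It remains to show that $r_j\le0.9\,V_j$.

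An unfinished job has $h_j>0$. By Propositions~\ref{prop:types}(b) and~\ref{prop:sample},
\[
V_j=\frac\sigma2\bigl(a_j(D_j)+a_j(D_j\cup Z_j)\bigr)\ge\sigma\max\{0.38,\ 0.158+0.8F_j\},
\]
while $r_j\le\sigma(0.19+0.53F_j)$. If $F_j\le0.28$, then $r_j\le0.3384\,\sigma<0.342\,\sigma\le0.9\,V_j$. If $F_j>0.28$, then $0.9\,V_j-r_j\ge\sigma(0.19F_j-0.0478)>0$.
\end{proof}

\begin{proposition}\label{prop:main}
Given $x^0$ satisfying \eqref{eq:spread}, one can find in expected polynomial time an allocation that completes all jobs and gives every machine load at most $\rho$.
\end{proposition}
\begin{proof}
We regard each source as an experiment. If its path ends with an unfinished job $j$, its claim is $v_j/V_j$. If its path ends at a blocked machine $i$, its claim is the unit vector of $i$. Otherwise its claim is zero.

A claim is positive on machine $i$ only if it comes from $i$ being blocked, from the parent of $i$ being unfinished, or from an unfinished job $j$ with $i\in Z_j$. Each job and each machine can be visited by only one source. Hence Propositions~\ref{prop:rare} and~\ref{prop:sample}, together with \eqref{eq:spread}, give
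\[
\sum_k\Pr[u_k(i)>0]\le K\sigma+\frac{K\sigma}2+\frac{K\sigma}2\sum_j50\,c_{ij}x^0_{ij}\le27K\sigma=0.0027<\frac1{120}.
\]
So Proposition~\ref{prop:claims} yields outcomes for all sources and disjoint sets $S_k$. If source $k$ ends with an unfinished job $j$, we give $j$ additional time $\sigma$ on every machine of $S_k\cap(D_j\cup Z_j)$. By Propositions~\ref{prop:complete} and~\ref{prop:finish}, all jobs are now complete.

Each machine provides additional time to at most one job. A blocked machine provides none, since it carries the entire claim of the source that blocked it and must therefore belong to the set of that source. By Proposition~\ref{prop:load}, all loads are at most $\rho$.
\end{proof}

If the job configuration LP is feasible for a target $C$, then [LP] is feasible by Proposition~\ref{prop:valid}. The reduction of Section~\ref{sec:framework} and Proposition~\ref{prop:main} then produce a schedule of makespan at most $\rho C$. Together with \eqref{eq:rho}, this proves our first theorem.

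\restateGap*

For the algorithm, let $U=\max_j\min_i(s_{ij}+p_{ij})$ in the original instance. We may assume that $U>0$. Every schedule places at least a $1/|\M|$ fraction of each job on some machine, so the optimal makespan lies between $U/|\M|$ and $|\J|\,U$. The ellipsoid step is deterministic, and it fails only for targets below the optimum. Binary search therefore finds, in polynomial time, a target of at most $1+10^{-17}$ times the optimum for which this step succeeds. We round the corresponding solution. By \eqref{eq:rho}, we have $(1+10^{-17})\rho<1+\varphi-10^{-15}$, which proves our second theorem.

\restateAlg*

\section*{Conclusion}

We have shown that $1+\varphi$ is not the limit of efficient approximation for splittable jobs on unrelated machines, and that the job configuration LP has a strictly smaller integrality gap than the machine configuration LP.

We do not determine the exact gap. It is at least $2$, as shown by $m+1$ jobs on $m$ machines with $s\equiv1$ and $p\equiv0$. Our upper bound stays close to $1+\varphi$ because the resampling step needs unfinished jobs and blocked machines to be rare. A ratio near $2$ would seem to require a way of sharing machines among many jobs that leave the forest at once. It also remains open whether a ratio below $1+\varphi$ can be achieved deterministically.

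\end{document}
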